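\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sphere}{\mathbb{S}^3}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\sym}[1]{\MCG(\sphere,#1)}
\newcommand{\Ofour}{\mathrm{O}(4)}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dih}{\mathrm{D}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\nbhd}[1]{\mathfrak{N}(#1)}
\newcommand{\onbhd}[1]{\mathring{\mathfrak{N}}(#1)}

\numberwithin{equation}{section}

\title[Finite symmetry groups]{Finite symmetry groups of handlebody-knots}
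\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57M60; Secondary 57K12, 57K32, 57M15}

\begin{document}

\begin{abstract}
We classify the finite symmetry groups of genus two handlebody-knots in the $3$-sphere: they are precisely the groups of order at most six other than $\Z_5$. They act through twelve conjugacy classes of subgroups of $\Ofour$, each of which occurs for infinitely many hyperbolic handlebody-knots. When the exterior contains an essential annulus, exactly four groups occur. In arbitrary genus, we solve the Nielsen realization problem for atoroidal handlebody-knots, and prove that the finite symmetry groups of handlebody-knots are exactly the finite subgroups of $\Ofour$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Finite symmetry groups of knots in the $3$-sphere $\sphere$ are well understood. Such a group is cyclic or dihedral, and it becomes a group of rigid motions once the knot is suitably positioned; see Kawauchi \cite[Chapter 10]{Kaw96} and Sakuma \cite{Sak89}. There are related results for spatial graphs by Flapan-Naimi-Pommersheim-Tamvakis \cite{FNPT05} and Cho-Koda \cite{CK13}. In both settings the symmetries act on a given one-dimensional object. A knotted handlebody of genus at least two has infinitely many spines and no preferred one, so its symmetries are harder to control.

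A handlebody $V\subset\sphere$ is called a \emph{handlebody-knot}, and the mapping class group $\sym V$ of the pair is its \emph{symmetry group}. Most of what is known concerns genus two, where Funayoshi-Koda \cite{FK20} prove that the group is finite if and only if $V$ is non-trivial and its exterior contains no essential torus. The group has been computed for several families by Koda \cite{Kod15}, Wang \cite{Wan21,Wan23,Wan24} and Koda-Ozawa-Wang \cite{KOW25}. These computations rest on essential annuli in the exterior, which are classified by Koda-Ozawa \cite{KO15}, and whose configurations are studied in \cite{Wan24} and \cite{KOW24}.

The question behind this line of work is which finite groups occur. It is raised in \cite{KOW24}, together with the expectation that the answer depends on the JSJ-graph of the exterior, and it is stated for all genera as \cite[Problem 1.2]{KOW25}. Wang \cite{Wan26} also poses the Nielsen realization problem: does a finite group of mapping classes of $(\sphere,V)$ come from a group action? He settles it for simple Hopf handlebody-links, and shows that every finite subgroup of $\mathrm{O}(3)$ is isomorphic to the positive symmetry group of such a link.

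The present paper answers the first question, and answers the second for all atoroidal handlebody-knots. In genus two there are seven finite symmetry groups and twelve symmetry types, and we show how an essential annulus shortens this list. When the genus is not fixed, the finite symmetry groups are exactly the finite subgroups of $\Ofour$. For a subgroup without reflections, we also determine the genera in which it occurs infinitely often.

The proofs draw on several earlier ideas. The realization theorem applies Teichm\"uller theory on both sides of $\partial V$; for the handlebody side, compare Zimmermann \cite{Zim81}. Finite group \emph{actions} on surfaces in $\sphere$ have been studied by Wang-Wang-Zhang-Zimmermann \cite{WWZZ15}, whose results include the bound $6$ for the order of an orientation-preserving action on a knotted genus two surface. Our examples come from an equivariant version of Myers' theorem on excellent arcs \cite{Mye93}. Unwanted symmetries are then removed by means of short geodesics, in the spirit of Kojima \cite{Koj88} and of Paoluzzi-Porti \cite{PP09}, who construct hyperbolic links with prescribed symmetry group.

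\section{Preliminaries and Main results}

\subsection*{Symmetry type}
Let $V$ be a handlebody-knot of genus $g\geq2$ with exterior $E(V)$. It is \emph{trivial} if $E(V)$ is a handlebody, \emph{atoroidal} if $E(V)$ contains no essential torus, and \emph{hyperbolic} if $E(V)$ has a hyperbolic metric with totally geodesic boundary. Elements of $\sym V$ may reverse the orientation of $\sphere$. Those that preserve it form the \emph{positive symmetry group} $\MCG_+(\sphere,V)$, and $V$ is \emph{amphichiral} if the two groups differ.

A finite subgroup $G<\Ofour$ \emph{realizes} a subgroup $H<\sym V$ if, after an isotopy of $V$, the group $G$ preserves $V$ and maps isomorphically onto $H$. If $G$ realizes the whole symmetry group, we say that $V$ has \emph{symmetry type} $G$. Section \ref{sec:nielsen} proves the following.

\begin{theorem}\label{thm:nielsen}
Let $V$ be a handlebody-knot of genus at least two. If $V$ is atoroidal, then every finite subgroup of $\sym V$ is realized by a subgroup of $\Ofour$. If $\sym V$ is finite, then $V$ is atoroidal, and hence has a symmetry type.
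\end{theorem}

\subsection*{Genus two}
Regard $\sphere$ as the unit sphere in $\mathbb{C}^2$. An orthogonal involution with fixed points is a \emph{half-turn}, a \emph{reflection} or an \emph{inversion}, according as it fixes a circle (its \emph{axis}), a $2$-sphere (its \emph{mirror}) or two points. Put $\omega=e^{2\pi i/3}$ and
\begin{gather*}
\tau(z,w)=(-z,w),\qquad \eta(z,w)=(z,-w),\qquad \kappa(z,w)=(\bar z,\bar w),\\
\mu(z,w)=(z,\bar w),\qquad \iota(z,w)=(\bar z,-w),\\
\rho(z,w)=(\omega z,w),\qquad \sigma(z,w)=(iz,\bar w).
\end{gather*}
Here $\tau,\eta,\kappa$ are half-turns, $\mu$ is a reflection, and $\iota$ is an inversion. The map $\rho$ is a rotation of order three, and $\sigma$ is an orientation-reversing map with $\sigma^2=\tau$.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c}
group & chiral type & amphichiral type\\ \hline
$1$ & $1$ & \\
$\Z_2$ & $\gen\tau$ & $\gen\mu$, $\gen\iota$\\
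$\Z_3$ & $\gen\rho$ & \\
$\Z_4$ & & $\gen\sigma$\\
$\Z_2\times\Z_2$ & $\gen{\tau,\kappa}$ & $\gen{\tau,\mu}$\\
$\Z_6$ & $\gen{\rho,\eta}$ & $\gen{\rho,\mu}$\\
$\Dih_3$ & $\gen{\rho,\kappa}$ & $\gen{\rho,\iota}$
\end{tabular}
\medskip
\caption{The twelve symmetry types in genus two.}
\label{tab:types}
\end{table}

\begin{theorem}\label{thm:genustwo}
A non-trivial atoroidal genus two handlebody-knot $V$ has exactly one of the twelve symmetry types in Table \ref{tab:types}, and $\sym V$ acts faithfully on $H_1(V)$. Conversely, each of the twelve is the symmetry type of infinitely many hyperbolic genus two handlebody-knots. In particular, the finite symmetry groups of genus two handlebody-knots are exactly
\[
1,\quad \Z_2,\quad \Z_3,\quad \Z_4,\quad \Z_2\times\Z_2,\quad \Z_6,\quad \Dih_3.
\]
\end{theorem}

The first assertion is proved in Section \ref{subsec:actions}, and the converse in Section \ref{subsec:examples}.

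\subsection*{JSJ-graph}
Let $V$ be non-trivial, atoroidal and of genus two. The \emph{JSJ-graph} of $V$ has a node for each piece of the JSJ decomposition of $E(V)$, and an edge for each characteristic annulus. We need the following facts from \cite{Wan24}; see \cite[Sections 2, 3 and 4.3]{KOW24}.
\begin{enumerate}[label=(J\arabic*)]
\item\label{J1} There are at most three characteristic annuli, and there is at least one if $E(V)$ contains an essential annulus.
\item\label{J2} Exactly one piece has genus two boundary, and every edge is adjacent to it. An edge with both ends at this piece is a \emph{loop}.
\item\label{J3} Every other piece is a Seifert fibered solid torus whose frontier consists of one, two or three fibered annuli. It gives a \emph{leaf}, a \emph{bigon} or a \emph{$\theta$-graph}, respectively. In the first two cases it has an exceptional fiber.
\item\label{J4} In the case of a $\theta$-graph, some but not all of the three annuli have a boundary component that bounds a disk in $V$.
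\end{enumerate}

\begin{theorem}\label{thm:jsj}
Let $V$ be a non-trivial atoroidal genus two handlebody-knot whose exterior contains an essential annulus.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{itm:four} $\sym V$ is isomorphic to $1$, $\Z_2$, $\Z_2\times\Z_2$ or $\Z_4$, and all four groups occur.
\item\label{itm:zfour} If $\sym V\cong\Z_4$, then the JSJ-graph consists of two leaves.
\item\label{itm:chiral} If $V$ is amphichiral, then the JSJ-graph is a single loop, two leaves, or a $\theta$-graph.
\end{enumerate}
\end{theorem}

Thus, for a non-trivial atoroidal genus two handlebody-knot, a symmetry of order three forces hyperbolicity. Also, eight of the fourteen JSJ-graphs listed in \cite{KOW24} force chirality. The restrictions are proved in Section \ref{subsec:jsj}, and the examples are given in Section \ref{subsec:examples}.

\subsection*{Higher genus}
For a finite subgroup $G<\Ofour$, let $\Sing(G)\subset\sphere$ be the set of points with non-trivial stabilizer. Section \ref{sec:construction} proves the converse of Theorem \ref{thm:nielsen}.

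\begin{theorem}\label{thm:allgenus}
Let $G$ be a finite subgroup of $\Ofour$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{itm:all} $G$ is the symmetry type of infinitely many hyperbolic handlebody-knots.
\item\label{itm:genus} If $G$ contains no reflection and $g\geq2$, then the following are equivalent:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item infinitely many genus $g$ handlebody-knots have symmetry type $G$;
\item infinitely many hyperbolic genus $g$ handlebody-knots have symmetry type $G$;
\item $G$ preserves a graph of rank $g$ that is not contained in $\Sing(G)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Combined with \cite{WWZZ15}, our results give a sharp bound of Hurwitz type.

\begin{corollary}\label{cor:order}
Let $g\geq 2$ and $g\notin\{2,3,4,5,9,11,21,25,97,121,241,361,481\}$. If $V$ is a non-trivial genus $g$ handlebody-knot with finite symmetry group, then
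\[
\vert\MCG_+(\sphere,V)\vert\leq4(g-1).
\]
Equality holds for infinitely many hyperbolic genus $g$ handlebody-knots.
\end{corollary}

\begin{remark}
For a general group with reflections, we do not determine all the genera in which it occurs. Nor do we give the exact list of symmetry types for each individual JSJ-graph.
\end{remark}

\subsection*{Convention}
We use the smooth category; the mapping class groups are the same as in the piecewise linear one. The symbols $\nbhd X$ and $\onbhd X$ denote a thin regular neighborhood of $X$ and its interior. They are chosen $G$-invariant whenever $X$ is, and $E(X)$ denotes the exterior of $X$ in $\sphere$. A \emph{graph} is a finite connected graph embedded in $\sphere$ with no vertex of valence less than two, and its \emph{rank} is its first Betti number. The group $\Dih_n$ is dihedral of order $2n$.

\section{Nielsen realization}\label{sec:nielsen}

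\subsection{Extending actions from the boundary}
The following lemma will be applied to both $V$ and $E(V)$.

\begin{lemma}\label{lm:extension}
Let $N$ be a compact, orientable, irreducible $3$-manifold that contains no essential torus and has connected boundary of genus at least two.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{itm:extend} Let $K$ be a finite group of diffeomorphisms of $\partial N$, each of which extends to a diffeomorphism of $N$. Then the action of $K$ extends to a smooth action on $N$.
\item\label{itm:identity} A diffeomorphism of $N$ that is the identity on $\partial N$ is isotopic to the identity relative to $\partial N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a $K$-invariant conformal structure on $\partial N$, where $K=1$ in the case of \ref{itm:identity}. By Thurston's hyperbolization theorem \cite{Thu82} and the Ahlfors-Bers theorem \cite{AB60}, we may write
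\[
N=(\mathbb{H}^3\cup\Omega)/\Delta.
\]
Here $\Delta$ is a torsion-free convex cocompact Kleinian group with domain of discontinuity $\Omega$, and $\Omega/\Delta$ carries the chosen conformal structure. Marden's isomorphism theorem \cite[Theorem 8.1]{Mar74} says that a conformal map between the domains of discontinuity of two such groups, conjugating one group to the other, is the restriction of a M\"obius transformation. Composing with a reflection gives the same conclusion for anticonformal maps, if M\"obius transformations are allowed to reverse orientation.

Let $f$ be a diffeomorphism of $N$ with $f\vert_{\partial N}\in K$, and let $\tilde f$ be a lift to the universal cover $\mathbb{H}^3\cup\Omega$. By Marden's theorem, $\tilde f\vert_\Omega$ is the restriction of a M\"obius transformation $\hat f$ normalizing $\Delta$. So $\hat f$ descends to a diffeomorphism of $N$ that is an isometry of the interior and agrees with $f$ on $\partial N$.

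If $f\vert_{\partial N}$ is the identity, then $\hat f$ agrees with an element of $\Delta$ on an open subset of $\Omega$, and hence $\hat f\in\Delta$. In particular, an isometry is determined by its boundary values. The isometric extensions of the elements of $K$ therefore form an action, which proves \ref{itm:extend}.

For \ref{itm:identity}, the same observation allows us to choose $\tilde f$ to be the identity on $\Omega$. Then $\tilde f$ commutes with $\Delta$. Since $\mathbb{H}^3\cup\Omega$ is contractible, $f$ is homotopic to the identity relative to $\partial N$. It is then isotopic to the identity relative to $\partial N$ by Waldhausen \cite[Theorem 7.1]{Wal68}.
\end{proof}

\begin{lemma}\label{lm:toroidal}
If $V$ has genus at least two and $E(V)$ contains an essential torus, then $\sym V$ is infinite.
\end{lemma}

\begin{proof}
The torus $T$ bounds a solid torus in $\sphere$. As $T$ is incompressible in $E(V)$, this solid torus contains $V$, and the other side $C\subset E(V)$ is the exterior of a non-trivial knot. Let $f$ be the twist along $T$ in the direction of the meridian $m$ of that knot. Take a base point on $\partial V$. The group $\pi_1(E(V))$ is an amalgamated product along $\pi_1(T)$, and $f$ acts trivially on one factor and by conjugation by $m$ on the factor $\pi_1(C)$.

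Suppose $f^n$ is trivial in $\sym V$. During an isotopy of pairs from $f^n$ to the identity, the base point traces a central, hence trivial, element of $\pi_1(\partial V)$. So $f^n$ acts trivially on $\pi_1(E(V))$, and $m^n$ is central in $\pi_1(C)$. The center of a non-trivial knot group is either trivial or generated by the regular fiber of a torus knot exterior. It thus contains no non-trivial power of $m$, and $n=0$.
\end{proof}

\subsection{On Theorem \ref{thm:nielsen}}
Let $V$ be atoroidal and $H<\sym V$ finite. Both $V$ and $E(V)$ satisfy the hypotheses of Lemma \ref{lm:extension}. By part \ref{itm:identity}, the restriction homomorphism
\begin{equation}\label{eq:restriction}
\sym V\longrightarrow\MCG(\partial V)
\end{equation}
is injective; compare \cite{CK13}. By Kerckhoff \cite{Ker83}, the image of $H$ is represented isomorphically by a finite group $K$ of diffeomorphisms of $\partial V$. Each element of $K$ extends over $V$ and over $E(V)$, so by part \ref{itm:extend} the action of $K$ extends over both.

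Gluing the two actions along equivariant collars gives a smooth action of $K$ on $(\sphere,V)$. It induces $H$ because \eqref{eq:restriction} is injective. By Dinkelbach-Leeb \cite[Theorem E]{DL09}, a smooth finite group action on $\sphere$ is smoothly conjugate to an orthogonal one. After composing with a reflection if necessary, the conjugating diffeomorphism preserves orientation, and so it is isotopic to the identity. This proves the first assertion. The second follows from Lemma \ref{lm:toroidal}. \qed

\subsection{Invariant spines}\label{subsec:spine}
We recall a standard consequence of the equivariant loop theorem \cite{MY81}; see also \cite{MMZ89}. If a finite group $G<\Ofour$ preserves a handlebody $V$ of genus at least two, then $V$ is a regular neighborhood of a $G$-invariant graph. Indeed, an invariant system of disks cuts $V$ into balls, and the stabilizer of each ball acts on it as a linear group. One joins the center of each ball radially to the centers of the adjacent disks, and then repeatedly deletes edges ending at a vertex of valence one.

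\section{Symmetry in genus two}\label{sec:genustwo}

Throughout the section, $V$ is a non-trivial atoroidal genus two handlebody-knot. Its exterior is $\partial$-irreducible. For otherwise, cutting $E(V)$ along an essential disk would leave one or two pieces with torus boundary; these would be solid tori by atoroidality, and $V$ would be trivial.

By \cite{FK20} and Theorem \ref{thm:nielsen}, we may assume that $\sym V$ is realized by a finite group $G<\Ofour$ preserving $V$. Let $\Gamma\subset V$ be a $G$-invariant spine. Ignoring vertices of valence two, $\Gamma$ is a $\theta$-curve, a handcuff graph, or a wedge of two circles.

\subsection{The twelve types}\label{subsec:actions}

\begin{lemma}\label{lm:mirror}
If $G$ contains a reflection with mirror $S$, then $S\cap\Gamma$ is a disjoint union of three trees, some of which may be points.
\end{lemma}

\begin{proof}
We may replace $V$ by a thin invariant neighborhood of $\Gamma$, so that $S\cap V$ is a regular neighborhood of $S\cap\Gamma$ in $S$. The mirror cuts $\partial V$ into two halves, each homeomorphic to the quotient of $\partial V$ by the reflection. Each half is therefore connected, orientable and of Euler characteristic $-1$. So $S\cap\partial V$ consists of one or three circles, all essential in $\partial V$.

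These circles cut $S$ into regions lying alternately in $V$ and in $E(V)$, and no region in $E(V)$ is a disk. This excludes the case of one circle. Three circles cut $S$ either into two disks and two annuli, or into three disks and a pair of pants. In the former case one of the disks lies in $E(V)$. Hence the latter holds, and $S\cap V$ consists of three disks.
\end{proof}

\begin{lemma}\label{lm:faithful}
$G$ embeds in the automorphism group of $\Gamma$, and acts faithfully on $H_1(V)$.
\end{lemma}

\begin{proof}
An element of $G$ that preserves every oriented edge has finite order, so it fixes $\Gamma$ pointwise. If non-trivial, it is a reflection whose mirror contains $\Gamma$, contrary to Lemma \ref{lm:mirror}. The automorphism group of $\Gamma$ is $\mathfrak{S}_3\times\Z_2$ for a $\theta$-curve and $\Dih_4$ for the other two graphs, and it acts faithfully on $H_1(\Gamma)$.
\end{proof}

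\begin{lemma}\label{lm:twelve}
$G$ is conjugate in $\Ofour$ to a group in Table \ref{tab:types}.
\end{lemma}

\begin{proof}
Since $\chi(\Gamma)$ is odd, every involution in $G$ has a fixed point, and so is conjugate to $\tau$, $\mu$ or $\iota$. We may thus assume $\vert G\vert\geq3$.

\subsubsection*{Case 1: $\Gamma$ is a $\theta$-curve.}
Let $v_\pm$ be the vertices, and $G_0<\mathfrak{S}_3$ the subgroup of $G$ fixing both. It has index at most two. An involution in $G_0$ exchanges two edges, and its fixed set in $\Gamma$ is the third edge. By Lemma \ref{lm:mirror} it is not a reflection, so it is a half-turn whose axis contains that edge.

Suppose $G_0=\mathfrak{S}_3$. The three axes are distinct great circles through $v_+$ and $v_-$. So $v_-=-v_+$, and $G_0$ is a dihedral group of rotations in the stabilizer $\mathrm{O}(3)$ of $v_+$. Its three half-turn axes lie in one great sphere. Then $\Gamma$ is planar and $V$ is trivial, a contradiction. Hence $\vert G_0\vert$ is $2$ or $3$.

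If $\vert G_0\vert=2$, then $G\cong\Z_2\times\Z_2$, because $\mathfrak{S}_3\times\Z_2$ has no element of order four. We may assume $G_0=\gen\tau$. An element of $G-G_0$ preserves both coordinate planes, and reverses the edge lying in the axis $\{z=0\}$. So it acts on the $w$-plane as a reflection, and on the $z$-plane as $\pm1$ or as a reflection. After rotating the coordinates, $G$ is $\gen{\tau,\mu}$ or $\gen{\tau,\kappa}$.

If $\vert G_0\vert=3$, then $G_0$ has a fixed point, so we may assume $G_0=\gen\rho$. If $G\neq G_0$, pick an involution $\gamma\in G$. It normalizes $\gen\rho$, and so preserves both coordinate planes. It exchanges the points $v_\pm$ of the $w$-plane, so it acts on this plane as $-1$ or as a reflection. There are two possibilities.
\begin{itemize}
\item If $\gamma$ inverts $\rho$, it acts on the $z$-plane as a reflection. After rotating the coordinates, $\gamma=\iota$ or $\kappa$.
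\item If $\gamma$ commutes with $\rho$, it acts on the $z$-plane as $\pm1$. It also reverses all three edges, and so has at least three fixed points. This excludes $(z,w)\mapsto(-z,-w)$ and $(z,w)\mapsto(-z,\bar w)$. After rotating the coordinates, $\gamma=\eta$ or $\mu$.
\end{itemize}

\subsubsection*{Case 2: $\Gamma$ is a handcuff graph or a wedge of two circles.}
The group $G$ fixes the midpoint of the connecting edge, or the vertex of the wedge. So it lies in a copy of $\mathrm{O}(3)$.

An element that fixes one loop pointwise and reverses the other would fix a circle and a point outside it. It would be a reflection, contrary to Lemma \ref{lm:mirror}. The subgroup $G<\Dih_4$ therefore contains neither of these two automorphisms. It is then either $\Z_4$, or the four-group containing the two involutions that exchange the loops.

Suppose $G=\gen\gamma\cong\Z_4$. Then $\gamma^2$ reverses both loops and fixes their midpoints, which $\gamma$ exchanges. A rotation of order four has the same fixed set as its square, so $\gamma$ is not a rotation. It is therefore conjugate to $\sigma$.

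Suppose $G$ is the four-group. An involution that exchanges the loops has just one fixed point in $\Gamma$, so it is not a reflection. A four-group in $\mathrm{O}(3)$ with at most one reflection is conjugate to $\gen{\tau,\kappa}$ or $\gen{\tau,\mu}$.
\end{proof}

Every group in Table \ref{tab:types} commutes with $\mu$, so the conjugation in Lemma \ref{lm:twelve} can be taken in $\mathrm{SO}(4)$. Hence $V$ has a symmetry type in the table.

The isomorphism class of $\sym V$ and the chirality of $V$ distinguish all twelve types except $\gen\mu$ and $\gen\iota$. By Lemma \ref{lm:mirror} and the Lefschetz formula, a reflection has trace $-2$ on $H_1(V)$. An inversion has at most two fixed points, so its trace is at least $-1$. The type is thus unique. Together with Lemma \ref{lm:faithful}, this proves the first assertion of Theorem \ref{thm:genustwo}.

\subsection{Essential annuli}\label{subsec:jsj}
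Assume now that $E(V)$ contains an essential annulus. By uniqueness of the JSJ decomposition, $G$ acts on the JSJ-graph.

Let $Y$ be a solid torus piece with an exceptional fiber, and $c$ the core of a component of $Y\cap V$. Then $c$ is a regular fiber. It winds $p\geq2$ times longitudinally and $q$ times meridionally on $\partial Y$, with $p,q$ coprime. If $c^+$ is its push-off into $Y$, then
\begin{equation}\label{eq:selflinking}
\lk(c^+,c)=pq\neq0.
\end{equation}
In particular, $[c]\neq0$ in $H_1(\partial V)$, since $c^+$ is disjoint from $\partial V$.

\begin{lemma}\label{lm:chiral}
If $V$ is amphichiral, then the JSJ-graph has no bigon and has an even number of leaves.
\end{lemma}

\begin{proof}
An orientation-reversing symmetry changes the sign of linking numbers. By \eqref{eq:selflinking}, it preserves no solid torus piece with an exceptional fiber. There is at most one bigon by \ref{J1}, so there is none. Passing to an odd power, we find an orientation-reversing element whose order is a power of two. All its orbits on the set of leaves have even size.
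\end{proof}

\begin{lemma}\label{lm:noinvariant}
If $\gamma\in G$ has order three or four, then it preserves no edge of the JSJ-graph.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:faithful}, $\gamma$ acts on $H_1(V)\cong\Z^2$ with order three or four, so it has no real eigenvalue there. By duality, the same holds on $H_2(E(V),\partial V)\cong H_1(V)$ and on $H_1(E(V))$. It hence holds on $H_1(\partial V)\cong H_1(V)\oplus H_1(E(V))$.

A non-separating annulus represents a non-zero class in $H_2(E(V),\partial V)$, so it cannot be preserved up to isotopy. A separating characteristic annulus cuts off a leaf $Y$, by \ref{J2} and \ref{J3}. If it were preserved, the core of $Y\cap V$ would give a real eigenvector in $H_1(\partial V)$.
\end{proof}

\begin{lemma}\label{lm:nothree}
$G$ has no element of order three.
\end{lemma}

\begin{proof}
Suppose $\gamma\in G$ has order three. By \ref{J1} and Lemma \ref{lm:noinvariant}, there are three edges, and $\gamma$ permutes them cyclically. So the JSJ-graph is a $\theta$-graph or consists of three leaves. The former is excluded by \ref{J4}.

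Let $Y_1,Y_2,Y_3$ be the leaves and $c_j$ the core of $Y_j\cap V$, oriented so that $\gamma$ permutes the classes $[c_j]\in H_1(\partial V)$. The sum of these classes is invariant under $\gamma$, and hence zero. Therefore
\[
\lk(c_1^+,c_1)+\lk(c_1^+,c_2)+\lk(c_1^+,c_3)=0.
\]
The first term is $pq$. Each $c_j$ is homologous in $Y_j$ to $\pm p$ times the core, and the $Y_j$ are disjoint, so the other two terms are divisible by $p^2$. Thus $p$ divides $q$, a contradiction.
\end{proof}

\subsubsection*{Proof of the restrictions in Theorem \ref{thm:jsj}}
The list in \ref{itm:four} follows from Lemmas \ref{lm:twelve} and \ref{lm:nothree}. Part \ref{itm:chiral} follows from Lemma \ref{lm:chiral} and \ref{J1}--\ref{J3}, since every JSJ-graph in \cite[Fig.\ 1]{KOW24} has at most one loop, and a loop occurs only alone or with a single leaf. If $G\cong\Z_4$, then $V$ is amphichiral by Table \ref{tab:types}. By Lemma \ref{lm:noinvariant}, a generator permutes the at most three edges without a fixed one, so there are exactly two edges. Now \ref{itm:zfour} follows from \ref{itm:chiral}. \qed

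\section{Handlebody-knots with prescribed symmetry}\label{sec:construction}

\subsection{Excellent manifolds}
Following Myers \cite{Mye93}, a compact connected orientable $3$-manifold with non-empty boundary is \emph{excellent} if it is irreducible, $\partial$-irreducible and not a ball, and every proper incompressible surface of Euler characteristic zero in it is $\partial$-parallel.

\begin{theorem}[{\cite[Theorem 1.1 and Lemma 2.1]{Mye93}}]\label{thm:myers}
Let $M$ be a compact connected orientable $3$-manifold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{itm:arcs} Let $J\subset M$ be a non-empty compact proper $1$-manifold meeting each sphere in $\partial M$ in at least two points. Then $J$ is homotopic, relative to $\partial J$, to a proper $1$-manifold with excellent exterior.
\item\label{itm:glue} Let $F\subset M$ be a proper two-sided surface, each component of which has negative Euler characteristic. Let $M'$ be the result of splitting $M$ along $F$, and $F'\subset\partial M'$ the union of the two copies of $F$. If every component of $M'$ is excellent, and $F'$ and $\overline{\partial M'-F'}$ are incompressible in $M'$, then $M$ is excellent.
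\end{enumerate}
\end{theorem}

We cannot simply apply \ref{itm:arcs} in the quotient of $\sphere$ by $G$, because part of the singular set may lie in the exterior of the handlebody. Instead, we cut $\sphere$ into convex chambers that are permuted freely. We apply \ref{itm:arcs} equivariantly in the chambers, and reassemble them one cut at a time using \ref{itm:glue}. The reassembling need not be equivariant.

\subsection{Wall systems}
Let $G<\Ofour$ be finite and $\Gamma$ a $G$-invariant graph. After subdivision, each open edge either lies in $\Sing(G)$ or is disjoint from it; we call it \emph{singular} or \emph{free} accordingly. If $G$ contains no reflection, then $\Sing(G)$ is a finite union of great circles and points, and we may assume that each singular edge is an arc of a great circle. Let $\Gamma_0$ be the union of the vertices and the singular edges. A \emph{re-embedding} of $\Gamma$ is a graph obtained by equivariantly replacing the free edges with other free edges having the same endpoints.

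Let $W_1,\dots,W_k$ be distinct great $2$-spheres, called \emph{walls}. The closures of the components of their complement are the \emph{chambers}. Cut $\sphere$ along $W_1$, then cut the resulting pieces along $W_2$, and so on. At each \emph{cut}, a piece $B$ is divided along $D=B\cap W_j$ into two convex balls $B_+$ and $B_-$. The surface $D$ is a sphere for the first cut, and a disk for all the others.

\begin{definition}\label{def:walls}
The walls form a \emph{wall system} for $(G,\Gamma)$ if the following hold.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $G$ permutes the walls and acts freely on the set of chambers.
\item\label{W2} A wall that contains a vertex $v$ contains the whole fixed set of some non-trivial element of $G$ fixing $v$.
\item\label{W3} If $G$ contains a reflection, then $\Gamma$ has no singular edge, and every cut satisfies two conditions. If $D$ lies in a mirror, then its interior contains at least three vertices. If $\partial B_\pm-D$ is non-empty and lies in the union of the mirrors, then it contains a vertex that is on only one wall.
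\end{enumerate}
\end{definition}

By \ref{W1}, the walls cover $\Sing(G)$, and every mirror is a wall.

For $x\in\sphere$ with trivial stabilizer, the \emph{bisectors} of $Gx$ are the spheres
\[
\{y\in\sphere\mid \langle y,ax\rangle=\langle y,bx\rangle\},\qquad a,b\in G,\ a\neq b.
\]

\begin{lemma}\label{lm:bisectors}
The bisectors of $Gx$ satisfy \ref{W1}. They also satisfy \ref{W2} if $\langle v-v',x\rangle\neq0$ for all distinct vertices $v,v'$. In particular, a wall system exists whenever $G$ contains no reflection.
\end{lemma}

\begin{proof}
All interior points of a chamber have the same unique nearest point in $Gx$. The stabilizer of the chamber fixes this point, and so is trivial.

If a vertex $v$ lies on the bisector of $ax$ and $bx$, then $\langle a^{-1}v-b^{-1}v,x\rangle=0$. Hence $\gamma=ba^{-1}$ fixes $v$. Every fixed point $y$ of $\gamma$ satisfies $\langle y,bx\rangle=\langle\gamma y,\gamma ax\rangle=\langle y,ax\rangle$, and so lies on the bisector.
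\end{proof}

\subsection{Hyperbolic re-embeddings}

\begin{lemma}\label{lm:excellent}
Suppose $\Gamma$ has a free edge and $(G,\Gamma)$ has a wall system. Let $L$ be a $G$-invariant link disjoint from $\Gamma$ and from the walls. Then $\Gamma$ has a re-embedding $\Gamma'$, disjoint from $L$, such that $E(\Gamma'\cup L)$ is excellent. Near $\Gamma_0$, it may be taken to be an arbitrarily small perturbation of $\Gamma$.
\end{lemma}

\begin{proof}
We keep the name $\Gamma$ for the successive re-embeddings.

\subsubsection*{Step 1: position relative to the walls.}
A \emph{face} is a component of what remains of a wall after removing $\Gamma_0$ and the other walls. Perturb the free edges equivariantly so that they leave the vertices along geodesic segments tangent to no wall, and elsewhere meet the walls transversally in faces.

The group $G$ permutes the components of $\sphere-\Sing(G)$ transitively, so the quotient $(\sphere-\Sing(G))/G$ is a connected $3$-manifold. Every face that is not in a mirror meets $\sphere-\Sing(G)$. By finger moves of a free edge in the quotient, avoiding the image of $L$, we can therefore arrange the following:
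\begin{equation}\label{eq:three}
\text{free edges cross each face not in a mirror at least three times.}
\end{equation}

We claim that, for every wall $W$,
\begin{equation}\label{eq:twosided}
\text{each component of $\Gamma\cap W$ has edges leaving it on both sides of $W$.}
\end{equation}
Since $\Gamma$ is connected and not contained in $W$, some edge leaves the component at a point $v$. If $v$ is not a vertex, the edge crosses $W$ transversally there. If $v$ is a vertex, let $u$ be the direction of the edge, and let $\gamma$ be the element given by \ref{W2}. The sum of the vectors in the $\gen\gamma$-orbit of $u$ is fixed by $\gamma$, so it is tangent to $W$. As $u$ is not tangent to $W$, some $\gamma^ju$ points to the other side. This proves \eqref{eq:twosided}.

\subsubsection*{Step 2: the chambers.}
For a piece $B$ of the cutting process, put
\[
Y(B)=B-\onbhd{\Gamma\cup L}.
\]
Let $C$ be a chamber and $M=C-\onbhd{\Gamma_0\cup L}$. This is a connected $3$-manifold, and $\Gamma\cap M$ is a union of proper arcs. The spheres in $\partial M$ around vertices in the interior of $C$ meet these arcs at least twice. If there are walls, the remaining sphere in $\partial M$ meets them at least three times, by \eqref{eq:three}, \ref{W3} and \eqref{eq:twosided} applied to the cut that produces $C$.

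Apply Theorem \ref{thm:myers}\ref{itm:arcs} in one chamber from each $G$-orbit, and transport the new arcs to the other chambers by $G$. This is well defined by \ref{W1}. We obtain a re-embedding, unchanged on the walls and near $\Gamma_0$, such that $Y(C)$ is excellent for every chamber $C$.

\subsubsection*{Step 3: reassembling.}
Consider a cut $B=B_+\cup_DB_-$, and assume that $Y(B_+)$ and $Y(B_-)$ are excellent. We show that $Y(B)$ is excellent. Undoing the cuts one by one then proves the lemma. Put
\[
F=D-\onbhd\Gamma,\qquad R_\pm=\overline{\partial Y(B_\pm)-F}.
\]
If $D$ lies in a mirror, then by \ref{W3} the surface $F$ is connected and has at least three holes. Otherwise, each component of $F$ has at least three holes by \eqref{eq:three}. So every component of $F$ has negative Euler characteristic.

It remains to show that no component of $R_\pm$ is a disk. Indeed, since $Y(B_\pm)$ is $\partial$-irreducible, $F$ and $R_\pm$ are then incompressible in $Y(B_\pm)$, and Theorem \ref{thm:myers}\ref{itm:glue} applies. By symmetry, we only consider $R_+$.

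Apart from tori around $L$, the surface $R_+$ is the union of the part of $\partial B_+-D$ outside $\onbhd\Gamma$ and the surfaces $R_Z$. Here $Z$ runs over the components of $\Gamma\cap B_+$, and $R_Z$ is the frontier of $\nbhd Z$ in $B_+$, which is connected. Call $Z$ \emph{inner} if it meets the interior of $B_+$. Since $\Gamma$ has no vertex of valence one, an inner $Z$ contains a cycle or a proper arc passing through the interior of $B_+$. A meridian of this cycle or arc lies in $R_Z$ and is non-zero in $H_1(Y(B_+))$. So a component of $R_+$ that contains $R_Z$, with $Z$ inner, is not a disk.

Every component of $\partial B_+-(D\cup\Gamma)$ is adjacent to an inner $Z$. This follows from \eqref{eq:three} if $G$ contains no reflection. If $G$ contains a reflection, then $\Gamma\cap\partial B_+$ is finite, so there is at most one such component. The assertion then follows from \eqref{eq:three}, or else from \ref{W3} and \eqref{eq:twosided}.

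Finally, if $Z$ is not inner, then by \eqref{eq:twosided} it is not contained in the interior of $D$. So $R_Z$ is adjacent to $\partial B_+-(D\cup\Gamma)$. Hence every component of $R_+$ other than the tori around $L$ contains $R_Z$ for some inner $Z$, and none is a disk.
\end{proof}

\subsection{Removing extra symmetries}
The knots $9_{32}$ and $9_{33}$ are hyperbolic and have trivial symmetry group \cite{KS92}. A finite group of diffeomorphisms of $\sphere$ preserving a hyperbolic knot injects into its symmetry group; see \cite[Chapter 10]{Kaw96}. So neither knot is preserved by a non-trivial periodic diffeomorphism of $\sphere$.

\begin{proposition}\label{prop:main}
Suppose $\Gamma$ has rank $g\geq2$ and has a free edge, and $(G,\Gamma)$ has a wall system. Then infinitely many hyperbolic genus $g$ handlebody-knots have symmetry type $G$. They can be chosen to be neighborhoods of re-embeddings of $\Gamma$ that are small perturbations of $\Gamma$ near $\Gamma_0$.
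\end{proposition}

\begin{proof}
Choose a small ball disjoint from $\Gamma$ and from the walls. In this ball take two disjoint annuli whose cores are $9_{32}$ and $9_{33}$. Let $L_0$ consist of the two boundary circles of the first annulus, and the two boundary circles and the core of the second. Put $L=GL_0$. By Lemma \ref{lm:excellent}, we may assume that $E(\Gamma\cup L)$ is excellent; the free edges may now run through the ball.

The two annuli give three proper annuli in $E(L)$. Twist along these, choosing the directions so that the two twists meeting the same boundary torus add up there. Perform the conjugate twists along all $G$-translates. We obtain a diffeomorphism $\phi$ of $E(L)$ that commutes with $G$ and is the identity near $\Gamma_0$ and $\Sing(G)$. On each boundary torus, it acts as a non-zero power of the Dehn twist along a longitude.

The graph $\Gamma_n=\phi^n(\Gamma)$ is a re-embedding of $\Gamma$. Put $V_n=\nbhd{\Gamma_n}$. Via $\phi^n$, the manifold $E(V_n)$ is a Dehn filling of $E(\Gamma\cup L)$ with cores $L$, and on every torus the filling slope tends to infinity with $n$. Apply the hyperbolization theorem and the hyperbolic Dehn surgery theorem \cite{Thu82,Thu79} to the double of $E(\Gamma\cup L)$ along its genus $g$ boundary. For large $n$, we conclude that:
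\begin{itemize}
\item $V_n$ is hyperbolic;
\item after an isotopy in $E(V_n)$, the components of $L$ are closed geodesics whose lengths tend to zero;
\item all other primitive closed geodesics have length bounded below by a positive constant independent of $n$.
\end{itemize}
In particular, the $V_n$ represent infinitely many handlebody-knots.

Fix a large $n$ and put $G'=\sym{V_n}$. The group $G$ acts faithfully on $\partial V_n$, which has genus at least two, so $G$ embeds in $G'$. By Mostow rigidity and \cite{Wal68}, the mapping class group of $E(V_n)$ is its finite isometry group. As \eqref{eq:restriction} is injective, $G'$ acts faithfully on $E(V_n)$ by isometries, and these preserve the union $L$ of the short geodesics. By Lemma \ref{lm:extension}\ref{itm:extend}, the action extends over $V_n$. Hence $G'$ acts smoothly and faithfully on $(\sphere,L)$.

No non-trivial element of $G'$ preserves a component of $L$. Up to mirror image, $2\vert G\vert$ components are copies of $9_{32}$, and $3\vert G\vert$ components are copies of $9_{33}$. The group $G'$ acts freely on each of these two sets, so $\vert G'\vert$ divides both $2\vert G\vert$ and $3\vert G\vert$. Therefore $G'=G$.
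\end{proof}

\subsection{On Theorem \ref{thm:allgenus} and Corollary \ref{cor:order}}

\subsubsection*{Proof of Theorem \ref{thm:allgenus}}
For \ref{itm:all}, take as walls the bisectors of an orbit with trivial stabilizer. Choose a finite $G$-invariant set of vertices, each lying either on no wall, or on a mirror and no other wall. We require at least two vertices in the interior of each chamber, and at least three in each component of a mirror minus the other walls.

Let $U$ be a component of the complement of the mirrors. Join every two vertices in $\overline U$ by three arcs with interior in $U-\Sing(G)$. By general position, all translates of these arcs have disjoint interiors. Let $\Gamma$ be the union of the translates. It is connected, since $G$ permutes the components of the complement of the mirrors transitively, and adjacent components share vertices. Its edges are free, and its rank is at least two. Condition \ref{W1} holds by Lemma \ref{lm:bisectors}, and \ref{W2} and \ref{W3} hold by the choice of vertices. Now apply Proposition \ref{prop:main}.

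For \ref{itm:genus}, (c) implies (b) by Lemma \ref{lm:bisectors} and Proposition \ref{prop:main}, and (b) clearly implies (a). By Section \ref{subsec:spine}, a handlebody-knot of symmetry type $G$ has a $G$-invariant spine. Since $\Sing(G)$ is a finite union of great circles and points, it contains only finitely many graphs. So (a) implies (c). \qed

\subsubsection*{Proof of Corollary \ref{cor:order}}
By Theorem \ref{thm:nielsen}, $\MCG_+(\sphere,V)$ acts on $(\sphere,\partial V)$, preserving the orientations of both. The surface $\partial V$ is not a Heegaard surface. For the genera in question, such an action has order at most $4(g-1)$ by \cite[Theorem 1.3]{WWZZ15}.

To attain the bound, put $n=g-1$ and $\alpha(z,w)=(e^{2\pi i/n}z,w)$. The group $G=\gen{\alpha,\eta,\kappa}<\mathrm{SO}(4)$ is isomorphic to $\Dih_n\times\Z_2$ and has order $4n$. The point $(1,0)$ has stabilizer $\gen{\eta,\kappa}$, and a generic point on the axis of $\alpha\kappa$ has stabilizer $\gen{\alpha\kappa}$. Join these two points by a generic arc. The orbit of the arc is connected, because the two stabilizers generate $G$. It has $3n$ vertices and $4n$ free edges, so its rank is $g$. Now apply Theorem \ref{thm:allgenus}\ref{itm:genus}. \qed

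\subsection{Examples in genus two}\label{subsec:examples}

\subsubsection*{Proof of the converse in Theorem \ref{thm:genustwo}}
For each group $G$ in Table \ref{tab:types}, we give an invariant graph of rank two with only free edges, and a wall system. Proposition \ref{prop:main} then completes the proof.

Join each of $(0,\pm i)$ to each of $(1,0)$, $(\omega,0)$, $(\omega^2,0)$ by a quarter of a great circle. The result is a subdivided $\theta$-curve. Each of the four groups of order six permutes its six edges simply transitively. So this graph serves for these groups and for their subgroups $1$, $\gen\mu$, $\gen\iota$, $\gen\rho$.

The three groups of order four fix $o=(0,1)$. Put $m=(0,i)$ for $\gen\sigma$ and $\gen{\tau,\kappa}$, and $m=(1,0)$ for $\gen{\tau,\mu}$. In each case the stabilizer of $m$ has order two. Join $o$ to $m$ by a generic arc whose interior avoids $\Sing(G)$. Its orbit has three vertices and four free edges, and is a wedge of two circles. The graph for $\gen\sigma$ also serves for $\gen\tau$.

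If $G$ contains no reflection, a wall system exists by Lemma \ref{lm:bisectors}. Otherwise, $G=\gen\mu\times K$ with $K=1$, $\gen\tau$ or $\gen\rho$. Let $W_1$ be the mirror of $\mu$, and let the remaining walls be the bisectors of a generic $K$-orbit. These contain the circle $\{z=0\}$ and are invariant under $\mu$. Conditions \ref{W1} and \ref{W2} follow from Lemma \ref{lm:bisectors} applied to $K$.

For \ref{W3}, the only cut along a mirror is the first, and $W_1$ contains three vertices. The set $\partial B_\pm-D$ is non-empty and contained in the mirror only for the cuts along $W_2$, where it is one half of $W_1$. The $K$-orbit of the vertex $(1,0)$ lies on $W_1$ and on no other wall. Its points sum to zero, so it meets both halves. \qed

\subsubsection*{The examples in Theorem \ref{thm:jsj}\ref{itm:four}}
Let $G$ be $1$, $\gen\tau$, $\gen\sigma$ or $\gen{\tau,\kappa}$. Use the wedge of two circles above, taking the one for $\gen\sigma$ in the first two cases. For a generic choice of the arc, the two circles leave $o$ on opposite sides of the plane perpendicular to the axis of $\tau$. Proposition \ref{prop:main} therefore gives a hyperbolic $V$ of symmetry type $G$ that contains a $G$-invariant separating disk $D$.

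Write $V=V_1\cup\nbhd D\cup V_2$, with $V_1,V_2$ solid tori. The stabilizer of $V_j$ is trivial or $\gen\tau$. In the latter case, $\tau$ acts on $\partial V_j$ as the elliptic involution, with a fixed point in the disk $V_j\cap\nbhd D$. We can thus choose, equivariantly, annuli $P_j\subset\partial V_j$ that contain these disks and wind three times longitudinally around $V_j$.

Let $V'$ be the union of $\nbhd D$ and thin collars of $P_1$ and $P_2$ in $V_1$ and $V_2$. This is a $G$-invariant genus two handlebody, and
\[
E(V')=E(V)\cup Y_1\cup Y_2,\qquad Y_j=\overline{V_j-V'}.
\]
The solid torus $Y_j$ is attached to $E(V)$ along the annulus $A_j=\overline{\partial V_j-P_j}$, which winds three times around $Y_j$. The annuli $A_1,A_2$ are essential in $E(V')$ and are not parallel. Since $E(V)$ is excellent, the usual innermost disk and outermost arc arguments isotope any essential disk, annulus or torus in $E(V')$ off $A_1\cup A_2$. Such a surface is then parallel to $A_1$ or $A_2$. So $V'$ is non-trivial and atoroidal, and its JSJ-graph consists of the two leaves $Y_1,Y_2$.

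Every symmetry of $V'$ preserves $Y_1\cup Y_2$ up to isotopy, and so induces a symmetry of $V=V'\cup Y_1\cup Y_2$. Two symmetries of $V'$ that induce the same symmetry of $V$ agree on $H_1(V';\mathbb{Q})\cong H_1(V;\mathbb{Q})$, and so coincide by Lemma \ref{lm:faithful}. Hence $\vert\sym{V'}\vert\leq\vert G\vert$. As $G$ embeds in $\sym{V'}$, the symmetry type of $V'$ is $G$. \qed

\end{document}
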